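\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\khat}{\mathcal{H}}
\newcommand{\too}{\longrightarrow}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
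\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-archimedean Stein spaces]{A short proof of the characterization of non-archimedean Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maculan and Poineau showed that three definitions of a Stein space in Berkovich geometry agree: one by coherent cohomology, one by holomorphic functions and one by exhaustions. This note gives a short proof of their theorem, and of its variant for spaces without boundary, from the foundations of the theory alone. In particular Liu's theorems on compact Stein spaces are not assumed. The main step is that a compact, separated, holomorphically separable space with universally acyclic structure sheaf falls into affinoid pieces after finitely many cuts along loci $|f| = r$. This is proved directly over any base field, with no strictness hypothesis.
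\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A complex Stein space can be recognized by its holomorphic functions, by the vanishing of its coherent cohomology, or by the existence of a suitable exhaustion \cite{GR}. Over a non-archimedean field, the last point of view came first. Kiehl \cite{Kiehl} proved Theorem~B for increasing unions of affinoid domains with dense restriction maps. Liu \cite{LiuCRAS, Liu} then found compact spaces that satisfy Theorem~B without being affinoid. He also proved that a compact separated rigid space satisfies Theorem~B exactly when its functions separate points and its structure sheaf is acyclic \cite[Th\'eor\`eme 2]{Liu}.

Maculan and Poineau \cite{MP} obtained the full three-fold characterization for Berkovich spaces over an arbitrary complete non-archimedean field~$k$. Later work on the subject \cite{Xia, TemkinPinch, Biesbrouck} takes their theorem as an input, and we know of no other proof of it.

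\subsection{Statement of the results}
The terminology is that of \cite{MP}.

\begin{definition} A $k$-analytic space $X$ is called:
\begin{itemize}
\item \emph{cohomologically Stein} if all its coherent sheaves are acyclic;
\item \emph{holomorphically separable} if, whenever $x \neq y$, some $f \in \Oc(X)$ satisfies $|f(x)| \neq |f(y)|$;
\item \emph{rig-holomorphically separable} if, whenever $x \neq y$ are rigid, some $f \in \Oc(X)$ satisfies $f(x) = 0$ and $f(y) = 1$;
\item \emph{holomorphically convex} if every compact subset $S$ has a compact hull
\[ \hat{S} := \{ x \in X : |f(x)| \le \sup\nolimits_S |f| \textup{ for all } f \in \Oc(X) \}. \]
\end{itemize}
A coherent sheaf is \emph{universally acyclic} if it is acyclic after every extension of scalars.
\end{definition}

\begin{definition}
A \emph{Liu space} is a compact, separated, holomorphically separable space with universally acyclic structure sheaf. One says that $X$ is \emph{W-exhausted by Liu} (resp. \emph{affinoid}) \emph{domains} if it has a G-cover $D_0 \subset D_1 \subset \cdots$ by such domains for which all the maps $\Oc(D_{i+1}) \to \Oc(D_i)$ have dense image.
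\end{definition}

We prove the following two statements, which are \cite[Theorems 1.11 and 1.12]{MP}, in the more detailed form of \cite[Theorems 5.2 and 6.4]{MP}.

\begin{theorem}[\emph{cf.} Theorem \ref{thm:main}] \label{thm:intro}
For a separated $k$-analytic space $X$ that is countable at infinity, these conditions are equivalent:
\begin{enumerate}
\item $X_K$ is cohomologically Stein for all analytic extensions $K$ of $k$;
\item $X$ is holomorphically convex and holomorphically separable, and $\Oc_X$ is universally acyclic;
\item $X$ is W-exhausted by Liu domains.
\end{enumerate}
When $k$ is non-trivially valued, it is enough in \textup{(2)} that $\Oc_X$ be acyclic. When in addition $X$ is strict, rig-holomorphic separability is enough as well.
\end{theorem}

\begin{theorem}[\emph{cf.} Theorem \ref{thm:noboundary}] \label{thm:intro2}
Let $X$ be countable at infinity and without boundary. Then the condition on $\Oc_X$ may be dropped from \textup{(2)}, and the domains in \textup{(3)} may be taken affinoid. When $k$ is non-trivially valued, rig-holomorphic separability is again enough in \textup{(2)}.
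\end{theorem}

The proof in \cite{MP} starts from Liu's criterion and Liu's version of the Gerritzen--Grauert theorem, and carries them over to non-strict spaces. It also uses a Theorem~A proved by induction on the dimension and graded reduction, the compatibility of hulls with extension of scalars, a sequential criterion for compactness in Berkovich spaces, and a K\"unneth theorem for Banachoid spaces. The case without boundary requires the construction of a Remmert reduction. None of these is needed here.

The core of the argument concerns a Liu space $Y$, and has three steps.
\begin{enumerate}[(a)]
\item A Koszul complex shows that quotients of global functions are dense in $\khat(x)$ for \emph{every} point $x \in Y$ (Proposition~\ref{prop:residue}).
\item Near $x$, an affinoid domain is defined by inequalities on any functions whose \emph{values at $x$} are close to those of its coordinates (Lemma~\ref{lem:germ}). Together with (a), this allows one to cut $Y$ into affinoid pieces (Theorem~\ref{thm:depth}).
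\item Theorems A and B pass from the two halves of a cut to their union (Proposition~\ref{prop:AB}).
\end{enumerate}
All changes of base field are handled by one device, the expansion of a cochain on $X_K$ as a series of cochains on $X$.

Steps (a) and (b) are where the proof departs from \cite{MP}. They are inspired by Temkin's proof of the Gerritzen--Grauert theorem \cite{TemkinGG}, which also passes from completed residue fields to neighbourhoods, and Lemma~\ref{lem:germ} could be deduced from his reduction of germs \cite{TemkinII}. The remaining techniques are known ones. Reduction to Laurent covers is Tate's method \cite[8.2.2]{BGR}. Step (c) is Kiehl's gluing argument (\cite{Kiehl}, \cite[9.4.3]{BGR}), and for strict Liu spaces its conclusion is due to Liu. The exhaustion is Cartan's \cite[Chapter IV, \S 3]{GR} and the passage to the limit is Kiehl's, both as in \cite[\S 5]{MP}. The expansions rest on $\alpha$-cartesian bases (\cite{Gruson}, \cite[2.6--2.7]{BGR}), which also appear in \cite[\S 4]{MP}.

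\subsubsection*{Structure of the paper}
Section~\ref{sec:scalars} deals with extension of scalars. Step (c) is carried out in Section~\ref{sec:cuts}, and steps (a) and (b) in Section~\ref{sec:Liu}. Theorems~\ref{thm:intro} and~\ref{thm:intro2} are proved in Sections~\ref{sec:boundary} and~\ref{sec:noboundary}.

\subsubsection*{Conventions}
The valuation of $k$ may be trivial. An analytic extension is a complete valued field extension. Analytic spaces are those of \cite{BerkovichIHES}, and sheaves and cohomology refer to the G-topology. The terms ``compact'' and ``countable at infinity'' include the Hausdorff property, and the empty space is affinoid. We write $\D(r)$ for the closed polydisc of polyradius $r$, and $X(K)$ for the set of $K$-rational points of $X_K$. An element of $X(K)$ is thus a point $x \in X$ with an isometric $k$-embedding $\khat(x) \to K$. References to \cite{MP} follow the numbering of the arXiv version.

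Until Section~\ref{sec:noboundary}, we rely only on the following standard facts.
\begin{enumerate}[(F1)]
\item Affinoid algebras are noetherian and their ideals are closed. A coherent sheaf on an affinoid space comes from a finite Banach module and is acyclic (\cite[\S\S 2.1--2.2]{Berkovich90}, \cite[\S 1.3]{BerkovichIHES}).
\item For affinoid domains $U, U'$ of a separated space $X$, the morphism $U \cap U' \to U \times U'$ is a closed immersion. Hence coherent cohomology is computed by the alternating \v{C}ech complex of any affinoid G-cover. If $X$ is compact, a finite cover gives each $F(X)$ a Banach norm, well defined up to equivalence, and restriction maps are bounded.
\item Let $V$ be an affinoid domain of an affinoid space $U$, and $x \in V$. If there is a closed immersion $V \to U \times \D(r)$ over $U$ with $|T_j(x)| < r_j$ for all $j$, then $V$ is a neighbourhood of $x$ in $U$. In other words, the relative interior of $V$ over $U$ lies in its topological interior \cite[Corollary 2.5.13 (ii)]{Berkovich90}.
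\item Suppose $k$ non-trivially valued. A continuous linear surjection between Fr\'echet spaces is open \cite[I, \S 3, Th\'eor\`eme 1]{Bourbaki}. In a strict space, an inclusion between Zariski-closed subsets can be tested on rigid points \cite[7.1.2]{BGR}.
\item Countably many analytic extensions of a given field can be embedded over it in a common one. (For two extensions, take a point of the spectrum of their completed tensor product; then iterate and complete.)
\end{enumerate}

\section{Extension of scalars} \label{sec:scalars}

\subsection{Expansions in a completed tensor product}

\begin{lemma} \label{lem:expansion}
Let $W$ be a Banach $k$-vector space and $e_0 \in W$ a non-zero vector. Let $z_j \in E_j \hotimes_k W$ be countably many elements, the $E_j$ being Banach spaces. There is a finite or infinite sequence $e_0, e_1, \dots$ of non-zero vectors of $W$ such that:
\begin{enumerate}
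\item each $z_j$ can be written $\sum_n z_{jn} \otimes e_n$, with $z_{jn} \in E_j$ and $\|z_{jn}\| \|e_n\| \to 0$;
\item if $y_n$ are vectors of a Banach space with $\|y_n\| \|e_n\| \to 0$ and $\sum_n y_n \otimes e_n = 0$, then all the $y_n$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix real numbers $\alpha_1, \alpha_2, \ldots > 1$ with product at most $2$. Call a sequence of non-zero vectors $e_0, e_1, \dots$ \emph{almost orthogonal} if
\[ \|e_n\| \le \alpha_n \dist(e_n, k e_0 + \dots + k e_{n-1}) \qquad (n \ge 1). \]
Finite-dimensional subspaces are closed, so a finite almost orthogonal sequence can be prolonged to one whose span contains any given vector. If $u$ lies in the span of $e_0, \dots, e_{n-1}$, then $\|\lambda e_n\|$, and therefore also $\|u\|$, is at most $\alpha_n \|u + \lambda e_n\|$. By induction, finite linear combinations satisfy
\begin{equation} \label{eq:orth}
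\max_n |\lambda_n| \|e_n\| \le 2 \Bigl\| \sum_n \lambda_n e_n \Bigr\|.
\end{equation}

(1) Write $z_j = \sum_m a_{jm} \otimes c_{jm}$ with $\|a_{jm}\| \|c_{jm}\| \to 0$. Choose an almost orthogonal sequence whose span contains all the $c_{jm}$. Expand each $c_{jm}$ and collect terms, which is legitimate by \eqref{eq:orth}.

(2) Let $y = \sum_{n \le N} y_n \otimes e_n$, and let $\sum_l b_l \otimes c_l$ be another expression of $y$ as a finite sum. Prolong $e_0, \dots, e_N$ to an almost orthogonal sequence whose span contains the $c_l$, and let $\lambda_{ln}$ be the coordinates of $c_l$. Then $y_n = \sum_l \lambda_{ln} b_l$, so \eqref{eq:orth} gives $\|y_n\| \|e_n\| \le 2 \max_l \|b_l\| \|c_l\|$. By definition of the tensor norm, $\|y_n\| \|e_n\| \le 2 \|y\|$ for $n \le N$. Now let $N$ grow.
\end{proof}

\subsection{Cohomology, hulls and separability}
Let $X$ be separated and countable at infinity, and fix a countable affinoid G-cover $\Uc$ of $X$. The \v{C}ech complex $\CC^\bullet$ of a coherent sheaf $F$ consists of countable products $\prod_\sigma F(U_\sigma)$ of Banach spaces. For a non-zero Banach space $W$, let $\CC^\bullet_W$ be the complex with terms $\prod_\sigma (F(U_\sigma) \hotimes_k W)$. If $W$ is an analytic extension $K$, it computes the cohomology of $F_K$. If $W = k\{s^{-1}T\}$ and $F = \Oc_X$, it computes that of $\Oc_{X \times \D(s)}$. The next statement replaces the results of Poineau and Pulita recalled in \cite[Appendix A]{MP}.

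\begin{proposition} \label{prop:scalars} Let $K$ be an analytic extension of $k$.
\begin{enumerate}
\item Every $f \in \Oc(X_K)$ is a sum $\sum_n e_n f_n$, where $e_n \in K$, $f_n \in \Oc(X)$, and $|e_n| \|f_{n|U}\| \to 0$ for each $U \in \Uc$.
\item If $F_K$ is acyclic, so is $F$.
\item If $k$ is non-trivially valued and $F$ is acyclic, then $\CC^\bullet_W$ is exact in positive degrees for every $W$. In particular $F$ is universally acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:expansion} to the components of a cochain $z \in \CC^q_W$, we get $z = \sum z_n \otimes e_n$ with $z_n \in \CC^q$. Then $dz = \sum dz_n \otimes e_n$. By Lemma~\ref{lem:expansion}~(2), if $z$ is a cocycle then so is each $z_n$. For $q = 0$ this is (1).

(2) Let $z \in \CC^q$ be a cocycle, $q \ge 1$, and write $z \otimes 1 = dy$ with $y \in \CC^{q-1}_K$. Expand $y$ with $e_0 = 1$. Comparing coefficients gives $z = dy_0$.

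(3) Let $z = \sum z_n \otimes e_n$ be a cocycle of degree $q \ge 1$. After rescaling, the norms $\|e_n\|$ lie in a compact subset of $\R_{>0}$, so that $z_n \to 0$. The map $d$ from $\CC^{q-1}$ onto the Fr\'echet space of $q$-cocycles is open by (F4). Hence $z_n = dy_n$ with $y_n \to 0$, and $z = d(\sum y_n \otimes e_n)$.
\end{proof}

\begin{corollary} \label{cor:descent} \
\begin{enumerate}
\item If $S \subset X$ is compact, every $f \in \Oc(X_K)$ is bounded on the preimage of $\hat{S}$.
\item Suppose there is an analytic extension $k'$ of $k$ such that, for all analytic extensions $K$ of $k'$, the elements of $X(K)$ are distinguished by the values of the functions on $X_K$. Then $X$ is holomorphically separable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $f = \sum e_n f_n$. Above $\hat{S}$ we have $|f| \le \sup_n (|e_n| \sup_S |f_n|)$. This is finite because finitely many members of $\Uc$ cover $S$.

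(2) Let $x, y \in X$ induce the same seminorm on $\Oc(X)$. Then $\khat(x)$ and $\khat(y)$ are both extensions of the completed residue field $L$ of this seminorm. By (F5), embed them over $L$ in a field $K$, which we may enlarge so as to contain $k'$. The two resulting elements of $X(K)$ agree on $\Oc(X)$, hence on $\Oc(X_K)$ by Proposition~\ref{prop:scalars}~(1). So they are equal, and $x = y$.
\end{proof}

\section{Cuts and cohomological vanishing} \label{sec:cuts}

\begin{definition}
A \emph{cut} of an analytic space $Y$ is a pair $(f, r)$ with $f \in \Oc(Y)$ and $r > 0$. Its \emph{halves} are the analytic domains
\[ Y^- = \{ |f| \le r \}, \qquad Y^+ = \{ |f| \ge r \}. \]
A \emph{Laurent domain} of $Y$ is a finite intersection of halves. The \emph{cells} of a finite family of cuts are the Laurent domains obtained by choosing one half of each cut.

Let $Y$ be compact and separated. We say that $Y$ has \emph{depth $\le 0$} if it is affinoid. We say that it has \emph{depth $\le n+1$} if it has depth $\le n$, or admits a cut whose two halves have depth $\le n$.
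\end{definition}

\begin{remark} \label{rem:depth}
Laurent domains of affinoid spaces are affinoid. By induction on $n$, if $Y$ has depth $\le n$, then so do its Laurent domains and the spaces $Y_K$. By induction on the number of cuts, if all the cells of a finite family of cuts have finite depth, then so does $Y$.
\end{remark}

The following lemma is a case of \cite[Proposition 3.9]{MP}, and is proved with the same exact sequence.

\begin{lemma} \label{lem:halves}
Let $Y$ be separated and countable at infinity, with $\Oc_Y$ universally acyclic, and let $(f,r)$ be a cut. Then $\Oc_{Y^-}$ and $\Oc_{Y^+}$ are universally acyclic. If $Y$ is compact, then $\Oc(Y)$ has dense image in $\Oc(Y^-)$, and $\Oc(Y)[f^{-1}]$ has dense image in $\Oc(Y^+)$.
\end{lemma}

\begin{proof}
Each half is the closed subspace $u = 0$ of $P = Y \times \D(s)$, where $(s, u) = (r, T - f)$ for $Y^-$ and $(s, u) = (r^{-1}, fT - 1)$ for $Y^+$. The sheaf $\Oc_P$ is acyclic: this holds over a non-trivially valued extension of $k$ by Proposition~\ref{prop:scalars}~(3), hence over $k$ by Proposition~\ref{prop:scalars}~(2).

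If $B$ is the algebra of an affinoid domain of $Y$, then $u$ is not a zero divisor in $B[[T]]$. Indeed, $fT - 1$ is a unit there. If $(T - f) \sum b_n T^n = 0$, then $f b_0 = 0$ and $b_n = f b_{n+1}$, so $f^{n+1} b_n = 0$. As $B$ is noetherian, a single power $f^N$ kills all the $b_n$, and $b_n = f^N b_{n+N} = 0$.

An affinoid G-cover of $Y$ therefore gives an exact sequence of \v{C}ech complexes
\[ 0 \too \CC^\bullet(\Oc_P) \stackrel{u}{\too} \CC^\bullet(\Oc_P) \too \CC^\bullet(\Oc_{Y^\pm}) \too 0. \]
Thus $\Oc_{Y^\pm}$ is acyclic and $\Oc(P) \to \Oc(Y^\pm)$ is onto. The same argument applies over every extension of $k$. If $Y$ is compact, then $\Oc(P) = \Oc(Y)\{s^{-1}T\}$, in which polynomials are dense.
\end{proof}

\begin{proposition}[Theorems A and B] \label{prop:AB}
Suppose $k$ non-trivially valued. Let $Y$ be of finite depth, with $\Oc_Y$ acyclic. Then every coherent sheaf $F$ on $Y$ is acyclic and generated by finitely many global sections.
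\end{proposition}

\begin{proof}
We use induction on the depth, starting from (F1). Choose a cut $(f, r)$ whose halves have smaller depth, and put $Y^0 = Y^- \cap Y^+$, which is a half of both $Y^-$ and $Y^+$. By Remark~\ref{rem:depth}, Proposition~\ref{prop:scalars}~(3) and Lemma~\ref{lem:halves}, the induction hypothesis applies to $Y^-$, $Y^+$ and $Y^0$. Let $A^-$, $A^+$ and $A^0$ be their Banach algebras, normed so that the restrictions $A^\pm \to A^0$ do not increase norms. By Lemma~\ref{lem:halves}, both $A^+$ and $A^-[f^{-1}]$ have dense image in $A^0$.

Since $\HH^1(Y, \Oc_Y) = 0$, the Mayer--Vietoris sequence and (F4) give a constant $c > 0$ such that every $a \in A^0$ can be written $a^+ - a^-$ with $a^\pm \in A^\pm$ and $\|a^\pm\| \le c \|a\|$. The norm of a matrix will be the maximum of the norms of its entries.

\begin{claim}[Cartan's lemma]
If $E$ is a square matrix over $A^0$ with $c \|E\| < 1$, there are invertible matrices $G^\pm$ over $A^\pm$ such that $G^+(1 - E) = G^-$. The same holds with the roles of $A^+$ and $A^-$ exchanged.
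\end{claim}

\begin{proof}[Proof of the Claim]
Starting from $E_0 = E$, write $E_n = M_n^+ - M_n^-$ with $\|M_n^\pm\| \le c \|E_n\|$, and put $E_{n+1} = M_n^+ E$. Then $\|E_n\| \le (c\|E\|)^n \|E\|$. The sums $M^\pm = \sum_n M_n^\pm$ converge, have norm $< 1$, and satisfy $M^+ - M^- = E + M^+ E$. Take $G^\pm = 1 + M^\pm$. The argument is symmetric in $A^+$ and $A^-$.
\end{proof}

Let $v$ and $w$ be columns of sections generating $F$ on $Y^-$ and on $Y^+$ respectively. Since $Y^0$ is cohomologically Stein, each of them generates the $A^0$-module $F(Y^0)$. So $v = Pw$ and $w = Qv$ on $Y^0$, for some matrices $P$, $Q$ over $A^0$.

Choose $P'$ over $A^+$ so close to $P$ that the Claim applies to $E = (P - P')Q$. On $Y^0$ we have $P'w = (1 - E)v$, whence
\[ G^+ P' w = G^- v. \]
The two sides glue to a column of global sections, which generates $F$ on $Y^-$.

Next choose $Q'$ over $A^-$ and $N \ge 0$ so that the Claim applies to $E' = (Q - f^{-N}Q')P$, and write $H^-(1 - E') = H^+$. On $Y^0$ we have $f^{-N} Q' v = (1 - E')w$, whence
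\[ H^- Q' v = f^N H^+ w. \]
As $f$ is invertible on $Y^+$, this gives global sections generating $F$ on $Y^+$.

Every coherent sheaf thus fits in an exact sequence $0 \to F' \to \Oc_Y^p \to F \to 0$, and $\HH^q(Y, F) \cong \HH^{q+1}(Y, F')$ for $q \ge 1$. If $Y$ is covered by $m$ affinoid domains, coherent cohomology vanishes in degrees $\ge m$. Descending induction on $q$ shows that $F$ is acyclic.
\end{proof}

\section{Cutting Liu spaces into affinoid domains} \label{sec:Liu}

In this section $Y$ is a compact separated $k$-analytic space such that $\Oc_Y$ is universally acyclic, and $A = \Oc(Y)$.

\subsection{Residue fields}

\begin{lemma} \label{lem:Koszul}
Let $Z \subset Y$ be the closed analytic subspace defined by a family of global functions. If $Z$ is affinoid, then $A \to \Oc(Z)$ is surjective.
\end{lemma}

\begin{proof}
By compactness and noetherianity, finitely many functions $f_1, \dots, f_n$ of the family define $Z$. Let $0 \to \mathcal{K}_n \to \dots \to \mathcal{K}_0 = \Oc_Y$ be their Koszul complex, with boundaries and cycles $\mathcal{B}_j \subset \mathcal{Z}_j \subset \mathcal{K}_j$. The sheaves $\mathcal{K}_j$ are free of finite rank, hence acyclic. The sheaves $\mathcal{Z}_j / \mathcal{B}_j$ are killed by the $f_i$. They are therefore coherent sheaves on $Z$, hence acyclic too. Consequently, if $\mathcal{B}_j$ is acyclic, so are $\mathcal{Z}_j$ and $\mathcal{B}_{j-1} = \mathcal{K}_j / \mathcal{Z}_j$. Starting from $\mathcal{B}_n = 0$, we find that the ideal $\mathcal{B}_0$ of $Z$ is acyclic.
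\end{proof}

\begin{proposition} \label{prop:residue}
Let $x \in Y$, and suppose that no other point of $Y$ induces the same seminorm on $A$. Then the quotients $a(x)/b(x)$, with $a, b \in A$ and $b(x) \neq 0$, are dense in $\khat(x)$.
\end{proposition}

\begin{proof}
The closure $L$ of the set of these quotients is an analytic extension of $k$. Let $Z \subset Y_L$ be defined by the functions $f - f(x)$, for $f \in A$, where $f(x) \in L$ is viewed as a constant. By hypothesis every point of $Z$ lies above $x$. So, if $U$ is an affinoid domain containing $x$, then $Z$ is a closed subspace of $U_L$. In particular $Z$ is affinoid. The point $x$ and the inclusion $L \subset \khat(x)$ define an element $\xi$ of $Z(\khat(x))$.

Let $g \in \Oc(U)$. By Lemma~\ref{lem:Koszul} applied to $Y_L$, the restriction of $g$ to $Z$ extends to a function $G$ on $Y_L$. By Proposition~\ref{prop:scalars}~(1), $G = \sum e_n f_n$ with $e_n \in L$ and $f_n \in A$. Then
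\[ g(x) = G(\xi) = \sum_n e_n f_n(x) \in L. \]
The elements $g(x)$ generate a dense subfield of $\khat(x)$, so $L = \khat(x)$.
\end{proof}

\subsection{Finiteness of the depth}
The next lemma uses only that $Y$ is separated.

\begin{lemma} \label{lem:germ}
Let $U \subset Y$ be an affinoid domain, $g = (g_1, \dots, g_m) \colon U \to \D(r)$ a closed immersion, and $x \in U$. Let $h_1, \dots, h_m$ be functions on an open neighbourhood $\Omega$ of $x$ in $Y$ such that $|g_j(x) - h_j(x)| < r_j$ for all $j$. Then $U$ coincides near $x$ with
\[ V = \{ y \in \Omega : |h_j(y)| \le r_j \textup{ for all } j \}. \]
\end{lemma}

\begin{proof}
The inequalities $|g_j - h_j| < r_j$ hold on a neighbourhood of $x$ in $U$, and this neighbourhood is then contained in $V$.

For the other inclusion, recall that $x$ has a neighbourhood in the analytic domain $V$ which is a finite union of affinoid domains $U'$ containing $x$. It suffices to show that $U \cap U'$ is a neighbourhood of $x$ in each such $U'$. By (F2), $g$ defines a closed immersion $U \cap U' \to U' \times \D(r)$ over $U'$. Since $|h_j| \le r_j$ on $U'$, translation by $h$ is an automorphism of $U' \times \D(r)$. So $g - h$ also defines a closed immersion over $U'$, and (F3) applies to it.
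\end{proof}

\begin{theorem} \label{thm:depth}
Every Liu space has finite depth.
\end{theorem}

\begin{proof}
Let $Y$ be a Liu space. The map $y \mapsto (|f(y)|)_{f \in A}$ is a continuous injection of the compact space $Y$ into $\R^A$, hence a topological embedding. So each point $x$ has a basis of neighbourhoods consisting of Laurent domains whose defining inequalities are strict at $x$.

\emph{Some such neighbourhood $N$ of $x$ has finite depth.} Take affinoid domains $U_1, \dots, U_p$ containing $x$ whose union is a neighbourhood of $x$. By Proposition~\ref{prop:residue} and Lemma~\ref{lem:germ}, each $U_i$ is defined near $x$ by finitely many inequalities $|h_{ij}| \le r_{ij}$, where the $h_{ij}$ are quotients of elements of $A$ with denominators not vanishing at $x$. The inequalities with $h_{ij}(x) = 0$ hold automatically near $x$, and we discard them. Put
\[ \phi_{ij} = |h_{ij}| / r_{ij}, \qquad \psi_i = \max_j \phi_{ij}, \]
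an empty maximum being $0$. Choose $N \subset \bigcup_i U_i$ so small that the $h_{ij}$ are defined and invertible on $N$, and that $N \cap U_i = \{ y \in N : \psi_i(y) \le 1 \}$ for all $i$.

Consider all the cuts $(h_{ij}/h_{i'j'},\, r_{ij}/r_{i'j'})$ of $N$, and let $C$ be a cell. As functions on $C$, the $\phi_{ij}$ are totally ordered, hence so are the $\psi_i$. Let $\psi_i$ be the smallest. Each point of $C$ lies in one of $U_1, \dots, U_p$, so $\psi_i \le 1$ on $C$, that is, $C \subset U_i$. Thus $C$ is a Laurent domain of $N \cap U_i$, itself a Laurent domain of $U_i$. All the cells are therefore affinoid, and $N$ has finite depth by Remark~\ref{rem:depth}.

\emph{Conclusion.} For $N$ as above, let $N^\circ$ be the open subset where its defining inequalities are strict. Cover $Y$ by finitely many such subsets $N_1^\circ, \dots, N_l^\circ$, and consider all the cuts of $Y$ used to define $N_1, \dots, N_l$. A non-empty cell $C$ meets some $N_i^\circ$. For each cut defining $N_i$, a point of $N_i^\circ$ lies in only one half, so $C \subset N_i$. Hence $C$ is a Laurent domain of $N_i$. By Remark~\ref{rem:depth}, every cell has finite depth, and so does $Y$.
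\end{proof}

\subsection{Separation of rigid points}

\begin{proposition} \label{prop:rigid}
Suppose that $Y_{k'}$ is strict and rig-holomorphically separable for some non-trivially valued analytic extension $k'$ of $k$. Then $Y$ is a Liu space.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:descent}~(2), it suffices to show that $\Oc(Y_{k'})$ distinguishes the elements of $Y(K)$ for all analytic extensions $K$ of $k'$. For this we may assume $k' = k$. Let $R \subset Y \times Y$ be the zero set of the functions $f \otimes 1 - 1 \otimes f$, for $f \in A$. We must show that $R$ is contained in the diagonal. Both sets are Zariski-closed, so by (F4) it is enough to consider a rigid point $z$ of $R$.

The two projections of $z$ are rigid points at which the same elements of $A$ vanish. So they are one and the same point $x$, and $z$ gives two embeddings $\khat(x) \to \khat(z)$ that agree on $A$. The zero set of the ideal $\{ f \in A : f(x) = 0\}$ has $x$ as its only rigid point, so it equals $\{x\}$ by (F4). Therefore Proposition~\ref{prop:residue} applies to $x$, and the two embeddings coincide. This means that $z$ lies on the diagonal.
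\end{proof}

\section{Characterization for arbitrary boundary} \label{sec:boundary}

In this section $X$ is a separated $k$-analytic space, countable at infinity.

\begin{proposition} \label{prop:limit}
If $X$ is W-exhausted by Liu domains, then $X_K$ is cohomologically Stein for every analytic extension $K$ of $k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:scalars}~(2), we may enlarge $K$ and assume it non-trivially valued. Let $Y_i = D_{i,K}$, where $(D_i)$ is the given exhaustion. The $Y_i$ have finite depth by Theorem~\ref{thm:depth} and Remark~\ref{rem:depth}, so Proposition~\ref{prop:AB} applies to them. The maps $\Oc(Y_{i+1}) \to \Oc(Y_i)$ have dense image, because $\Oc(D_i) \otimes_k K$ is dense in $\Oc(Y_i)$ by Proposition~\ref{prop:scalars}~(1).

Let $F$ be a coherent sheaf on $X_K$. There is a surjection $\Oc^p \to F$ on $Y_{i+1}$, and it induces a surjection $\Oc(Y_i)^p \to F(Y_i)$. Hence $F(Y_{i+1}) \to F(Y_i)$ has dense image. We choose the norms so that these maps do not increase them.

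Write $\delta((s_i)_i) = (s_i - s_{i+1|Y_i})_i$. The restriction maps of an injective sheaf are surjective, so an injective resolution $I^\bullet$ of $F$ gives an exact sequence
\[ 0 \too I^\bullet(X_K) \too \prod_i I^\bullet(Y_i) \stackrel{\delta}{\too} \prod_i I^\bullet(Y_i) \too 0. \]
Since $F$ is acyclic on each $Y_i$, it follows that $\HH^q(X_K, F) = 0$ for $q \ge 2$, and that $\HH^1(X_K, F)$ is the cokernel of $\delta$ on $\prod_i F(Y_i)$. Let $(t_i)$ belong to this product. Starting from $s_0 = 0$, use density to choose $s_{i+1} \in F(Y_{i+1})$ so that $u_i = t_i - s_i + s_{i+1}$ has norm at most $2^{-i}$ in $F(Y_i)$. Then $(t_i)$ is the image under $\delta$ of $(s_i + \sum_{j \ge i} u_j)_i$.
\end{proof}

\begin{lemma} \label{lem:interpolation}
Suppose that $\HH^1(X_K, I) = 0$ for all analytic extensions $K$ of $k$ and all coherent ideals $I$ such that $\Oc_{X_K}/I$ has discrete support. Then $X$ is holomorphically convex, and every $X_K$ is rig-holomorphically separable.
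\end{lemma}

\begin{proof}
A locally finite set $\Sigma$ of rigid points of $X_K$ is defined by such an ideal, so $\Oc(X_K) \to \prod_{x \in \Sigma} \khat(x)$ is surjective. The case of two points gives the second assertion.

Let $S \subset X$ be compact, and suppose that the closed set $\hat{S}$ is not. As $X$ is locally compact and countable at infinity, $\hat{S}$ contains a sequence of distinct points $x_n$ that eventually leaves every compact subset. By (F5), there is a non-trivially valued $K$ such that each $x_n$ lifts to some $x'_n \in X(K)$. The $x'_n$ form a locally finite set, so some $f \in \Oc(X_K)$ satisfies $|f(x'_n)| \to \infty$. This contradicts Corollary~\ref{cor:descent}~(1).
\end{proof}

\begin{lemma} \label{lem:exhaustion}
Suppose $X$ holomorphically convex, and let $\Gamma \subset \R_{>0}$ be dense. Then $X$ has a G-cover by compact analytic domains $D_0 \subset D_1 \subset \cdots$, each of which is open and closed in a domain of the form
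\begin{equation} \label{eq:Weierstrass}
X' = \{ |f_1| \le r_1, \dots, |f_n| \le r_n \}, \qquad f_j \in \Oc(X), \ r_j \in \Gamma.
\end{equation}
If these $D_i$ are Liu spaces, they form a W-exhaustion.
\end{lemma}

\begin{proof}
Let $S \subset X$ be compact, and let $\Omega$ be a relatively compact open neighbourhood of $\hat{S}$. For each point $y$ of the topological boundary $\partial \Omega$, there are $f \in \Oc(X)$ and $r \in \Gamma$ with $\sup_S |f| < r < |f(y)|$. By compactness, finitely many of these pairs define a domain $X'$ that misses $\partial \Omega$. Then $X' \cap \Omega = X' \cap \overline{\Omega}$ is compact, open in $X'$, and a neighbourhood of $S$. Write $X$ as a union of compact subsets $S_0, S_1, \dots$, and obtain $D_i$ by applying this construction to $S_i \cup D_{i-1}$, where $D_{-1} = \emptyset$.

Suppose that $D_{i+1}$ is a Liu space, and let $X'$ be the domain attached to $D_i$. By $n$ applications of Lemma~\ref{lem:halves}, $\Oc(D_{i+1})$ has dense image in $\Oc(D_{i+1} \cap X')$, of which $\Oc(D_i)$ is a direct factor.
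\end{proof}

\begin{theorem} \label{thm:main}
For a separated $k$-analytic space $X$ that is countable at infinity, these conditions are equivalent:
\begin{enumerate}
\item $X_K$ is cohomologically Stein for all analytic extensions $K$ of $k$;
\item $\Oc_X$ is universally acyclic, $X$ is holomorphically convex, and one of the following holds:
\begin{enumerate}
\item $X$ is holomorphically separable;
\item $X_K$ is rig-holomorphically separable for all $K$;
\item $X_{k'}$ is strict and rig-holomorphically separable for some non-trivially valued analytic extension $k'$;
\end{enumerate}
\item $X$ is W-exhausted by Liu domains;
\item $\Oc_X$ is universally acyclic, and $\HH^1(X_K, I) = 0$ for all $K$ and all coherent ideals $I$ such that $\Oc_{X_K}/I$ has discrete support.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3) $\Rightarrow$ (1) is Proposition~\ref{prop:limit}, (1) $\Rightarrow$ (4) is trivial, and (4) $\Rightarrow$ (2b) is Lemma~\ref{lem:interpolation}. Corollary~\ref{cor:descent}~(2) gives (2b) $\Rightarrow$ (2a). For (2b) $\Rightarrow$ (2c), take $k'$ with $|k'^\times| = \R_{>0}$.

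Assume (2a) or (2c), and take domains $D_i$ as in Lemma~\ref{lem:exhaustion}, with $\Gamma = \sqrt{|k'^\times|}$ in the second case. By Lemma~\ref{lem:halves}, the structure sheaf is universally acyclic on every domain \eqref{eq:Weierstrass}, hence on $D_i$. Under (2a), $D_i$ is then a Liu space by definition. Under (2c), $D_{i,k'}$ is strict and rig-holomorphically separable, so $D_i$ is a Liu space by Proposition~\ref{prop:rigid}. In both cases Lemma~\ref{lem:exhaustion} gives (3).
\end{proof}

The last two assertions of Theorem~\ref{thm:intro} follow from Proposition~\ref{prop:scalars}~(3), and from (2b) and (2c) with $K = k' = k$.

\begin{remark}
The hypotheses of these two assertions cannot be removed.
\begin{enumerate}
\item Let $k$ be trivially valued, $0 < s < r < 1$, and $X = \D(r,s) \cup \D(s,r)$. This space is compact and holomorphically separable. Both bidiscs and their intersection have ring of functions $k[[T_1, T_2]]$, so $\Oc_X$ is acyclic. Over a non-trivially valued $K$, choose $c_n \in K$ with $|c_n| (rs)^n$ in a fixed compact subset of $\R_{>0}$. The series $\sum c_n (T_1 T_2)^n$ converges on $\D(s,s)$, but is not a difference of functions on the two bidiscs. Hence $\HH^1(X_K, \Oc) \neq 0$. The word ``acyclic'' in \cite[Theorem 1.11]{MP} must therefore be read as ``universally acyclic'', as it is written in \cite[Theorem 5.2]{MP}.
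\item If $r \notin \sqrt{|k^\times|}$, the $k$-affinoid algebra of the circle $|T| = r$ is a field. The projective line over this field is a compact $k$-analytic space with no rigid point and with acyclic structure sheaf, but it is not cohomologically Stein. So the strictness assumption of \cite[Theorem 1.11]{MP} is also needed in the last assertion of \cite[Theorem 5.2]{MP}.
\end{enumerate}
\end{remark}

\section{Characterization for empty boundary} \label{sec:noboundary}

A space without boundary is good, so it is separated as soon as it is Hausdorff \cite[Proposition 1.4.2]{BerkovichIHES}. Over a non-trivially valued field it is also strict. Indeed, each point $x$ has an affinoid neighbourhood that is closed in some $\D(r)$ with $|T_j(x)| < r_j$, and the $r_j$ may be decreased slightly so as to lie in $\sqrt{|k^\times|}$.

We need two standard facts on proper morphisms.
\begin{enumerate}
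\item[(F6)] The functions on a proper analytic space form a finite-dimensional algebra over the base field \cite[Proposition 3.3.5]{Berkovich90}.
\item[(F7)] A proper morphism of good spaces with finite fibres is finite \cite[Corollary 3.3.8]{Berkovich90}. For strict spaces over a non-trivially valued field, it is enough that the induced map on rigid points have finite fibres (\cite[Proposition 3.3.2]{Berkovich90}, \cite[9.6.3, Corollary 6]{BGR}).
\end{enumerate}

\begin{theorem} \label{thm:noboundary}
For a $k$-analytic space $X$ that is countable at infinity and has no boundary, these conditions are equivalent:
\begin{enumerate}
\item $X_K$ is cohomologically Stein for all analytic extensions $K$ of $k$;
\item $X$ is holomorphically convex, and one of the following holds:
\begin{enumerate}
\item $X$ is holomorphically separable;
\item $X_K$ is rig-holomorphically separable for all $K$;
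\item $X_{k'}$ is rig-holomorphically separable for some non-trivially valued analytic extension $k'$;
\end{enumerate}
\item $X$ is W-exhausted by affinoid domains;
\item $\HH^1(X_K, I) = 0$ for all $K$ and all coherent ideals $I$ such that $\Oc_{X_K}/I$ has discrete support.
\end{enumerate}
\end{theorem}

\begin{proof}
Affinoid spaces are Liu spaces. So (3) $\Rightarrow$ (1) $\Rightarrow$ (4) $\Rightarrow$ (2b), and (2b) implies (2a) and (2c), for the same reasons as in Theorem~\ref{thm:main}.

Assume (2a) or (2c). Let $D$ be one of the domains given by Lemma~\ref{lem:exhaustion}, with $\Gamma = \sqrt{|k'^\times|}$ in the second case. To obtain (3), it suffices to show that $D$ is affinoid. With the notation of \eqref{eq:Weierstrass}, the morphism $(f_1, \dots, f_n) \colon X \to \A^{n, \mathrm{an}}_k$ has no boundary, because $X$ has none. The same is true of its base change $X' \to \D(r)$, and of the restriction $\pi \colon D \to \D(r)$ to the open subset $D$ of $X'$. Since $D$ is compact and separated, $\pi$ is proper.

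Suppose first that $D$ is holomorphically separable, as is the case under (2a). A fibre $Z$ of $\pi$ then injects into the spectrum of $\Oc(Z)$, which is a finite set by (F6). So $\pi$ is finite by (F7), and $D$ is affinoid.

Under (2c), let $Z$ be the fibre of $\pi_{k'}$ above a rigid point. Its rigid points inject into the finite set of maximal ideals of $\Oc(Z)$. So $\pi_{k'}$ is finite by (F7), and $D_{k'}$ is affinoid. Corollary~\ref{cor:descent}~(2) now shows that $D$ is holomorphically separable, and the previous case applies.
\end{proof}

\end{document}
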